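\documentclass{amsart}
\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{PropB}{Proposition B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Tr}{Tr}

\title[Idempotent Schur multipliers by counting dimensions]{Idempotent Schur multipliers \\ by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parcet, de la Salle and Tablate showed that a Schur idempotent with a transverse $\mathcal{C}^1$ boundary is locally bounded on the Schatten class $S_p$, for $1<p\neq 2<\infty$, exactly when it is locally a triangular truncation. We give a short and elementary proof of their theorem. It needs no complete boundedness, no Fourier--Schur transference, and neither Fefferman's nor de Leeuw's theorem. Instead, we write down a finite orthonormal family which half-plane projections push towards a subspace of much smaller dimension. A single application of H\"older's inequality to singular values then rules out curvature.
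\end{abstract}

\maketitle

\section*{\bf \large Introduction}

A set $\Sigma \subset M \times N$ acts on integral operators $L_2(M) \to L_2(N)$ by erasing the part of the kernel outside $\Sigma$. This is the idempotent Schur multiplier $S_\Sigma$. It is an orthogonal projection on the Hilbert--Schmidt class $S_2$, whereas its behavior on the other Schatten classes depends on the shape of $\Sigma$. The two classical results point in opposite directions. Macaev \cite{Ma} proved that triangular truncation is $S_p$-bounded for $1<p<\infty$. Fefferman \cite{Fe} proved, in the parallel setting of Fourier multipliers, that the ball is $L_p$-unbounded for $p \neq 2$ in dimensions two and higher. Parcet, de la Salle and Tablate \cite{PST} discovered that, locally, these two phenomena decide the question for every transverse $\mathcal{C}^1$ boundary.

Let $M,N$ be manifolds of dimensions $m,n$, equipped with Riemannian measures. A set $\Sigma \subset M \times N$ is a \emph{$\mathcal{C}^1$-domain} if near each boundary point it has the form $\{\Phi>0\}$, where $\Phi$ is a $\mathcal{C}^1$-function and $d\Phi \neq 0$. A boundary point is \emph{transverse} if the tangent space of $\partial\Sigma$ projects onto both factors. Equivalently, $d_x\Phi \neq 0$ and $d_y\Phi \neq 0$ at that point. We write $\partial\Sigma_x = \{y : (x,y) \in \partial\Sigma\}$.

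\begin{TheoA}[\cite{PST}]
Let $1<p<\infty$ with $p \neq 2$, and let $(x_0,y_0)$ be a transverse boundary point of a $\mathcal{C}^1$-domain $\Sigma \subset M \times N$. If one of the conditions below holds for some neighbourhoods $U$ of $x_0$ and $V$ of $y_0$, then so do the other two, possibly for smaller neighbourhoods.
\begin{enumerate}
\item \emph{Boundedness.} $S_\Sigma$ is bounded on $S_p(L_2(U),L_2(V))$.
\item \emph{Zero curvature.} $T_y(\partial\Sigma_x) = T_y(\partial\Sigma_{x'})$ whenever $(x,y)$ and $(x',y)$ both lie in $\partial\Sigma \cap (U \times V)$.
\item \emph{Triangular form.} $\Sigma \cap (U \times V) = \{(x,y) : f_1(x) > f_2(y)\}$ for some $\mathcal{C}^1$-functions $f_1 \colon U \to \R$ and $f_2 \colon V \to \R$.
\end{enumerate}
\end{TheoA}

The depth of the theorem lies in (1)$\Rightarrow$(2). The proof in \cite{PST}, which is also the one presented in the survey \cite{Pa}, goes through $L_p(\R^n)$. It changes variables in the symbol by means of the theory of completely bounded Schur multipliers \cite{LdlS}, and embeds $L_p(\R^n)$ in an ultraproduct of Schatten classes \cite{CS}. This yields Meyer's square function inequality for directional Hilbert transforms, which is refuted by combining de Leeuw's restriction theorem \cite{dL} with Fefferman's counterexample \cite{Fe}. The quantitative results of de la Salle on spheres \cite{dlS} build on the same transference methods.

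We bypass all of these steps and test $S_\Sigma$ on one explicit operator of finite rank. Given finitely many vectors $h_\alpha$ in a Hilbert space, let $[h_\alpha]$ be the operator which has them as columns, that is, $e_\alpha \mapsto h_\alpha$. Call a half-plane \emph{admissible} if it has the form
\[
\Pi = \big\{ (a,b) \in \R^2 : a + sb < \tau \big\} \quad \mbox{with } s \in [0,1] \mbox{ and } \tau \in \R.
\]

\begin{PropB}
Let $2<p<\infty$ and $k \geq 1$. There exist $4^k$ admissible half-planes $\Pi_\alpha$ and orthonormal functions $h_\alpha \in L_2(\R^2)$ such that
\[
\big\| [\chi_{\Pi_\alpha} h_\alpha] \big\|_p \geq \frac{1}{56} \Big( \frac{k}{27} \Big)^{\frac12 - \frac1p} \big\| [h_\alpha] \big\|_p.
\]
\end{PropB}

The reason is a dimension count. Each of the $4^k$ functions $\chi_{\Pi_\alpha} h_\alpha$ has a fixed share of its norm in a common subspace of dimension $O(4^k/k)$. The link with Theorem A is equally direct. Finitely many lines cut the plane into finitely many cells, and if (2) fails, a first order Taylor expansion finds the resulting pattern of zeros and ones inside $\Sigma$. Besides calculus and basic facts on singular values, (1)$\Rightarrow$(2) uses only Plancherel's theorem and the Hilbert transform of an interval. Macaev's theorem is quoted for (3)$\Rightarrow$(1), as it is in \cite{PST}.

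Several ideas below are borrowed. Magnifying $\Sigma$ around boundary points with a common $y$ is an idea of \cite{PST}, and so are the coordinates in Section~\ref{sec:prelim} and the argument for (2)$\Rightarrow$(3), which we only condense. Testing a symbol near finitely many points is in the spirit of \cite{LdlS}. Proposition B still rests on Besicovitch compression, exploited through Hilbert transforms and H\"older's inequality as Fefferman taught. The strips we use are essentially those of Keich \cite{Ke}, after Schoenberg \cite{Sc}; see also \cite{Sa,Wo}. We prove what we need about them. The logarithmic growth in Proposition B is the one familiar from \cite{ADHPR,dlS}, and it appears for point-line multipliers on $S_4$ in \cite{LL}. Our contribution is the finite orthonormal family together with the rank estimate, which make the passage through $L_p$-spaces unnecessary.

The paper has two parts. Section~\ref{sec:schur} deduces Theorem A from Proposition B, and closes with an example showing that transversality cannot be dropped. Section~\ref{sec:planes} proves Proposition B and is independent of Section~\ref{sec:schur}.

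\section{\bf \large Local boundedness of Schur idempotents} \label{sec:schur}

After choosing coordinates, we prove (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(1) in this order.

\subsection{Conventions and coordinates} \label{sec:prelim}

A kernel $K \in L_2(U \times V)$ defines the operator $T_K f(y) = \int_U K(x,y) f(x)\,dx$, and $S_\Sigma T_K = T_{\chi_\Sigma K}$. Boundedness on $S_p$ means that $\|S_\Sigma T\|_p \leq C \|T\|_p$ for $T \in S_2 \cap S_p$. Equivalently,
\[
|\Tr((S_\Sigma T) \tilde{T}^*)| \leq C \|T\|_p \|\tilde{T}\|_{p'}
\]
for all $T,\tilde{T}$ of finite rank, where $p'$ is the conjugate exponent. Since $S_\Sigma$ is self-adjoint on $S_2$, this is symmetric in $p$ and $p'$. \emph{We assume from now on that $p>2$.} Note also that (1), (2) and (3) all pass to smaller neighbourhoods.

Choose coordinates $x = (t,z) \in \R \times \R^{m-1}$ centered at $x_0$ with $\partial_t \Phi(x_0,y_0) > 0$. By the implicit function theorem, near $(x_0,y_0)$ we have
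\begin{equation} \label{eq:graph}
\Sigma = \big\{ t > g(z,y) \big\}
\end{equation}
for a $\mathcal{C}^1$-function $g$. Transversality gives $d_y g(0,y_0) \neq 0$. We may therefore take $g(0,\cdot)$ as the first of $n$ coordinates $(y_1,\ldots,y_n)$ of class $\mathcal{C}^1$ centered at $y_0$, so that $g(0,y) = y_1$.

Call $U \times V$ a \emph{box} if $U = (-r,r) \times B$, the sets $B \subset \R^{m-1}$ and $V \subset \R^n$ are open cubes centered at $0$, formula \eqref{eq:graph} holds on $U \times V$, and $|g| < r$ and $\partial_{y_1} g > 0$ on $B \times V$. There are arbitrarily small boxes. In a box, the boundary points above $y \in V$ are given by $x = (g(z,y),z)$ with $z \in B$, and $T_y(\partial\Sigma_x) = \ker d_y g(z,y)$. For $z=0$ this space is $\ker dy_1$. Hence condition (2) holds on a box if and only if
\begin{equation} \label{eq:flat}
\partial_{y_j} g = 0 \quad \mbox{on } B \times V \mbox{ for } 2 \leq j \leq n.
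\end{equation}

\subsection{Proof of Theorem A: From boundedness to zero curvature}

The following lemma says that a curved boundary contains all finite arrangements of admissible half-planes.

\begin{lem} \label{lem:cells}
Let $U \times V$ be a box on which \eqref{eq:flat} fails, and suppose that $S_\Sigma$ has norm $C < \infty$ on $S_p(L_2(U),L_2(V))$. Then
\[
\big\| [\chi_{\Pi_\alpha} h_\alpha] \big\|_p \leq C \big\| [h_\alpha] \big\|_p
\]
for all finite families of admissible half-planes $\Pi_\alpha$ and functions $h_\alpha \in L_2(\R^2)$.
\end{lem}

For large $k$, this conclusion contradicts Proposition B. So \eqref{eq:flat} holds on every box on which $S_\Sigma$ is bounded, and (1)$\Rightarrow$(2) follows.

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Write $\Pi_\alpha = \{a + s_\alpha b < \tau_\alpha\}$. By assumption there are $j \geq 2$ and $y_* \in V$ such that the continuous function
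\[
\sigma(z) = \frac{\partial_{y_j} g(z,y_*)}{\partial_{y_1} g(z,y_*)} \qquad (z \in B)
\]
takes some value $\sigma_* \neq 0$. As $\sigma(0) = 0$ and $B$ is connected, we can pick $z_\alpha \in B$ with $\sigma(z_\alpha) = s_\alpha \sigma_*$. Put $c_\alpha = \partial_{y_1} g(z_\alpha,y_*) > 0$, and for small $\eta > 0$ consider the points
\[
x_\alpha = \big( g(z_\alpha,y_*) + \eta c_\alpha \tau_\alpha, \, z_\alpha \big) \quad \mbox{and} \quad y(a,b) = y_* + \eta \big( a e_1 + \sigma_*^{-1} b e_j \big).
\]
At $(x_\alpha, y(a,b))$, the function $t - g(z,y)$ which defines $\Sigma$ equals
\begin{equation} \label{eq:taylor}
\eta c_\alpha (\tau_\alpha - a - s_\alpha b) + o(\eta) \quad \mbox{as } \eta \to 0.
\end{equation}

The lines $\partial\Pi_\alpha$ divide $\R^2$ into finitely many open cells $D$. Pick a point $(a_D,b_D)$ in each cell. Fix $\eta$ so small that, for all $\alpha$ and $D$, the point $(x_\alpha,y(a_D,b_D))$ lies in $U \times V$ and \eqref{eq:taylor} has the sign of its nonzero main term there. These signs persist nearby. We thus find pairwise disjoint nonempty open sets $U_\alpha \subset U$ near the points $x_\alpha$, and pairwise disjoint nonempty open sets $V_D \subset V$ near the points $y(a_D,b_D)$, such that
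\begin{equation} \label{eq:pattern}
\chi_\Sigma = \begin{cases} 1 & \mbox{on } U_\alpha \times V_D \mbox{ if } D \subset \Pi_\alpha, \\ 0 & \mbox{on } U_\alpha \times V_D \mbox{ otherwise.} \end{cases}
\end{equation}

Choose unit vectors $\omega_\alpha \in L_2(U_\alpha)$. Since every $L_2(V_D)$ is infinite-dimensional, there is a linear isometry $J \colon L_2(\R^2) \to L_2(V)$ which maps $L_2(D)$ into $L_2(V_D)$ for each $D$. Define $K = \sum_\alpha \omega_\alpha \otimes J h_\alpha$. By \eqref{eq:pattern},
\[
\chi_\Sigma K = \sum_\alpha \omega_\alpha \otimes J(\chi_{\Pi_\alpha} h_\alpha).
\]
As the $\omega_\alpha$ are orthonormal, $T_K$ and $S_\Sigma T_K$ have the same nonzero singular values as $[h_\alpha]$ and $[\chi_{\Pi_\alpha} h_\alpha]$, respectively. The lemma follows.
\end{proof}

\subsection{Proof of Theorem A: From zero curvature to the triangular form}

Take a box on which \eqref{eq:flat} holds. Since $V$ is a cube, $g(z,y) = w(z,y_1)$ for a $\mathcal{C}^1$-function $w$ with $\partial_{y_1} w > 0$. The map $(y_1,z) \mapsto (w(z,y_1),z)$ is injective and has invertible differential. It is therefore a $\mathcal{C}^1$-diffeomorphism onto a neighbourhood $U' \subset U$ of $x_0$, with inverse of the form $x = (t,z) \mapsto (f_1(x),z)$. For $x \in U'$ we have $t = w(z,f_1(x))$. Hence, on $U' \times V$, the inequality $t > w(z,y_1)$ is equivalent to $f_1(x) > y_1$. This is (3) with $f_2(y) = y_1$.

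\subsection{Proof of Theorem A: Boundedness of the triangular form} \label{sec:triangular}

We use Macaev's theorem \cite{Ma}, \cite[Chapter III]{GK} in the following form. For $1<p<\infty$ there is a constant $c_p$ such that, for every finite family $(P_j)$ of mutually orthogonal projections on a Hilbert space and every $T \in S_p$,
\[
\Big\| \sum_{i<j} P_i T P_j \Big\|_p \leq c_p \|T\|_p.
\]

Assume (3), and shrink $U,V$ so that $f_1,f_2$ are bounded. Given an integer $l \geq 1$, let $P_j$ be the projection of $L_2(U) \oplus L_2(V)$ onto the functions supported where $\lfloor l f_1 \rfloor = j$ in $U$ and where $\lfloor l f_2 \rfloor = j$ in $V$. Macaev's theorem shows that the set
\[
\Sigma_l = \big\{ (x,y) \in U \times V : \lfloor l f_1(x) \rfloor > \lfloor l f_2(y) \rfloor \big\}
\]
satisfies $\|S_{\Sigma_l} T\|_p \leq c_p \|T\|_p$. As $l \to \infty$, we have $\chi_{\Sigma_l} \to \chi_\Sigma$ pointwise on $U \times V$. For $T \in S_2$, dominated convergence gives $S_{\Sigma_l} T \to S_\Sigma T$ in $S_2$, hence in $S_p$ because $p>2$. This proves (1), and Theorem A is established. \hfill $\square$

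\subsection{A nontransverse example}

It is asked in \cite{PST} whether Theorem A needs transversality; see also \cite{Pa}. It does, even for polynomial boundaries. Consider
\[
\Sigma = \big\{ (x,y) \in \R \times \R^2 : y_1 < x^2 + x^3 y_2 \big\}
\]
near the origin, with $U = (-\frac12,\frac12)$ and $V = (-1,1)^2$. On each of the two halves $\{\pm x > 0\}$ of $U$, the function $x^2 + x^3 y_2$ increases with $|x|$. There $\Sigma$ has the form $\{|x| > f_\pm(y)\}$ with $f_\pm$ bounded and measurable. Section~\ref{sec:triangular} used nothing more about $f_1,f_2$, so (1) holds with norm at most $2c_p$. However, for $x \neq 0$ the lines $\partial\Sigma_x$ and $\partial\Sigma_{-x}$ cross at $(x^2,0)$, so (2) fails in every neighbourhood of the origin. So does (3), which would force the sections of $\Sigma$ to be nested.

\section{\bf \large Half-plane projections} \label{sec:planes}

It remains to prove Proposition B. Fix $k \geq 1$ and put $R = 2^k$.

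\subsection{A family of strips}

For $\varepsilon \in \{0,1\}^k$, define
\[
\ell_\varepsilon(u) = \sum_{j=1}^k \varepsilon_j 2^{-j} \Big( u - \frac{j}{k} \Big) \quad \mbox{and} \quad \Gamma_\varepsilon = \Big\{ (u,v) \in \R^2 : 0 < v - \ell_\varepsilon(u) < \frac1R \Big\}.
\]
The strip $\Gamma_\varepsilon$ has slope $s_\varepsilon = \sum_j \varepsilon_j 2^{-j} \in [0,1)$.

\begin{lem} \label{lem:strips}
The $R$ strips $\Gamma_\varepsilon$ are pairwise disjoint in the region $u \geq 2$. The part $Z$ of their union in the region $0 \leq u \leq 1$ has area at most $3/k$.
\end{lem}

\begin{proof}
Let $u \geq 2$, and let $j$ be the first index at which $\varepsilon$ and $\varepsilon'$ differ, say with $\varepsilon_j = 1$. The numbers $u - l/k$ are at least $1$ and decrease with $l$, so
\[
\ell_\varepsilon(u) - \ell_{\varepsilon'}(u) \geq \Big( u - \frac{j}{k} \Big) \Big( 2^{-j} - \sum_{l=j+1}^k 2^{-l} \Big) \geq \frac1R.
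\]
This gives disjointness. Now let $j/k \leq u \leq (j+1)/k$ with $0 \leq j < k$. As $\varepsilon$ varies, the sum of the first $j$ terms of $\ell_\varepsilon(u)$ takes at most $2^j$ values. The remaining terms are nonpositive, and their total size is at most $\sum_{l>j} 2^{-l} (l-j)/k = 2^{1-j}/k$. The vertical section of $Z$ at $u$ is thus covered by $2^j$ intervals of length $2^{1-j}/k + 2^{-k}$. Integrating in $u$, we get
\[
|Z| \leq \frac1k \sum_{j=0}^{k-1} \Big( \frac2k + 2^{j-k} \Big) \leq \frac3k. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition B}

We build the family, then a small subspace, and finally compare singular values.

\smallskip
\noindent \textbf{The orthonormal family.} Let $\varphi = \chi_{[2,3]}$. For $\alpha = (\varepsilon,\tau) \in \{0,1\}^k \times \{1,\ldots,R\}$, define
\[
F_\alpha(u,v) = \sqrt{R} \, e^{2\pi i \tau u} \varphi(u) \chi_{\Gamma_\varepsilon}(u,v) \quad \mbox{and} \quad \Pi_\alpha = \{a + s_\varepsilon b < \tau\}.
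\]
These $R^2 = 4^k$ functions are orthonormal. Indeed, they have norm $1$, different strips give disjoint supports by Lemma~\ref{lem:strips}, and on a fixed strip the exponentials are orthogonal. Let $h_\alpha = \widehat{F}_\alpha$, where the Fourier transform has kernel $e^{-2\pi i (au + bv)}$.

We have $\chi_{\Gamma_\varepsilon}(u,v) = \psi_\varepsilon(v - s_\varepsilon u)$, with $\psi_\varepsilon$ the indicator function of an interval. Hence
\[
h_\alpha(a,b) = \sqrt{R} \, \widehat{\varphi}(a + s_\varepsilon b - \tau) \, \widehat{\psi}_\varepsilon(b).
\]
Multiplying by $\chi_{\Pi_\alpha}$ therefore just removes the positive frequencies of $\varphi$. In other words, $\chi_{\Pi_\alpha} h_\alpha = \widehat{G}_\alpha$ for
\[
G_\alpha(u,v) = \sqrt{R} \, e^{2\pi i \tau u} \varphi_-(u) \chi_{\Gamma_\varepsilon}(u,v),
\]
where $\varphi_- = \frac12 (\varphi - i H\varphi)$ and $H$ is the Hilbert transform. On $[0,1]$ we have $\varphi_- = i\rho$, with
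\begin{equation} \label{eq:tail}
\rho(u) = \frac{1}{2\pi} \int_2^3 \frac{dw}{w-u} \geq \frac{1}{2\pi} \log \frac32 > \frac{1}{16}.
\end{equation}

\smallskip
\noindent \textbf{The small subspace.} Put $\delta = 1/(3R)$ and consider the open squares $Q$ of the grid $\delta\Z^2$ which are contained in $Z$. The functions $\delta^{-1} \chi_Q$ are orthonormal. Let $P$ be the orthogonal projection onto their span. By Lemma~\ref{lem:strips}, its rank satisfies
\begin{equation} \label{eq:rank}
d \leq \frac{|Z|}{\delta^2} \leq \frac{27 R^2}{k}.
\end{equation}

Fix $\alpha = (\varepsilon,\tau)$. The strip $\Gamma_\varepsilon$ has vertical width $3\delta$ and slope in $[0,1)$. In each of the $3R$ grid columns above $[0,1]$, it thus contains an open rectangle of width $\delta$ and height $2\delta$, and with it a grid square $Q \subset Z$. On $Q$, the phase $2\pi\tau u$ differs from its value at the center by at most $\pi R \delta = \pi/3$. Together with \eqref{eq:tail}, this gives
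\[
\big| \langle G_\alpha, \delta^{-1} \chi_Q \rangle \big| \geq \sqrt{R} \, \delta \cdot \frac{1}{16} \cdot \cos \frac{\pi}{3} = \frac{\sqrt{R} \, \delta}{32}.
\]
Summing over these $3R$ squares, we obtain
\begin{equation} \label{eq:share}
\|P G_\alpha\|^2 \geq 3R \cdot \frac{R \delta^2}{32^2} = \frac{1}{3072} > \frac{1}{56^2}.
\end{equation}

\smallskip
\noindent \textbf{The singular values.} The operator $P[G_\alpha]$ has $R^2$ columns, each of which satisfies \eqref{eq:share}, and it has at most $d$ nonzero singular values. By H\"older's inequality and \eqref{eq:rank},
\[
\frac{R}{56} \leq \big\| P[G_\alpha] \big\|_2 \leq d^{\frac12 - \frac1p} \big\| P[G_\alpha] \big\|_p \leq \Big( \frac{27 R^2}{k} \Big)^{\frac12 - \frac1p} \big\| [G_\alpha] \big\|_p.
\]
By Plancherel's theorem, $\|[G_\alpha]\|_p = \|[\chi_{\Pi_\alpha} h_\alpha]\|_p$ and the $h_\alpha$ are orthonormal, so that $\|[h_\alpha]\|_p = R^{2/p}$. The last display is then the inequality of Proposition B. \hfill $\square$

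\begin{rem}
\emph{Fefferman places one function on each tube. That would give only $R$ vectors here, against the bound $27R^2/k$ for the number of squares. Each strip has room for $R$ orthogonal modulations which the grid still detects, and using them turns the gain in area into a gain in dimension. These finitely many modulations do the work that the transference theorem does in \cite{PST}.}
\end{rem}

\end{document}
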